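\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

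\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Degrees of local innerness]{Degrees of local innerness for automorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L40; Secondary 46L35, 46L80}
\keywords{locally inner automorphism, approximately inner automorphism, AH algebra, generator problem}

\begin{abstract}
An automorphism of a unital $C^*$-algebra is \textit{$n$-locally inner} if its effect on any $n$ elements can be reproduced by one unitary. Sherman asked whether these conditions are really different for different $n \leq \aleph_0$. We show that they all are, already in algebras whose irreducible representations have dimension at most two; in fact every chain of abelian groups occurs. The approximate form of the hierarchy remains strict among simple separable nuclear algebras. We construct a simple unital AH algebra with unique trace which has, for every finite $n$, an automorphism that sends each $n$-tuple to an approximately unitarily equivalent one and yet acts nontrivially on $K_0$. It follows that a locally inner automorphism can act nontrivially on $K$-theory.
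\end{abstract}

\maketitle

\begin{quote}
\textit{``Fools! They know not how much more the half is than the whole\dots"} (Hesiod, \underline{Works and Days})
\end{quote}

\section{Introduction} \label{S:intro}

How many elements must be tested at once to decide whether an automorphism is inner, or approximately inner? The following terms make the question precise.

\begin{definition} \label{T:def}
Let $\theta$ be an automorphism of a unital $C^*$-algebra $\AAA$, and let $\f \subseteq \AAA$. We say that $\theta$ is \textbf{inner on $\f$} if some unitary $u \in \AAA$ satisfies $uxu^* = \theta(x)$ for all $x \in \f$. It is \textbf{approximately inner on $\f$} if some sequence of unitaries satisfies $u_k x u_k^* \to \theta(x)$ in norm for all $x \in \f$. For a cardinal $n$, we call $\theta$ \textbf{(approximately) $n$-locally inner} if it is (approximately) inner on every set of at most $n$ elements. The prefix is dropped when $n=1$.
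\end{definition}

The exact notion is due to Sherman (\cite{S1}), who asked whether it depends on $n$ in the range $1 \leq n \leq \aleph_0$. Section \ref{S:sub} answers this question. Section \ref{S:half} contains a topological lemma, which is used in Section \ref{S:simple} to separate the approximate notions in simple separable nuclear algebras. Section \ref{S:prob} collects some things we have not been able to do.

Here are our conventions. The letter $\AAA$ denotes a unital $C^*$-algebra, $\Aut(\AAA)$ its group of $*$-automorphisms, and $\Out(\AAA)$ the quotient by the inner automorphisms $\Ad(u)$. An automorphism is \textit{approximately inner} if it is so on every finite set. We write $\MM_k$ for the $k \times k$ complex matrices, $U(k)$ for their unitary group, and $\T = U(1)$. Vector bundles are complex and Hermitian, and $\End(E)$ is the $C^*$-algebra of continuous endomorphisms of a bundle $E$ over a compact space. An \textit{AH algebra} is an inductive limit of a sequence of such algebras with metrizable base spaces. The norm of a tuple is the largest norm of an entry. We often trade $n$ elements for their $2n$ real and imaginary parts.

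\smallskip

For groups, the dependence on $n$ was established by Neumann (\cite{N}). For operator algebras it is tied up with generators, because an automorphism which is (approximately) inner on a set is also so on the $C^*$-algebra which that set generates. Thus Sherman observed that a von Neumann algebra separating two values $n \leq \aleph_0$ would give a negative solution to the generator problem (\cite[Section 4.2]{S1}); a positive solution has now been announced (\cite{O}). His own examples of outer locally inner automorphisms are all $\aleph_0$-locally inner, as are the automorphisms of the Calkin algebra found by Phillips and Weaver (\cite{PW}). This led him to ask whether, for $m < n \leq \aleph_0$, an $m$-locally inner automorphism of a $C^*$-algebra can fail to be $n$-locally inner (\cite[Problem 4.2]{S1}). Theorem \ref{T:sub} gives the following answer.

\begin{quote}
\textit{All the conditions are different, and they can be separated simultaneously in one algebra of $2 \times 2$ matrix-valued functions.}
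\end{quote}

That algebra is nonseparable and has many characters, and one might expect better behavior from simple separable algebras. A simple separable unital algebra is singly generated if it is $\mathcal{Z}$-stable (Thiel-Winter \cite{TW}), or if it has a tracial state and strict comparison by tracial states (Elliott-Li-Niu \cite{ELN2}). In these cases approximate local innerness is just approximate innerness. The first simple separable $C^*$-algebra without a single generator was found only recently, by Elliott, Li, and Niu (\cite{ELN1}); see also Hayes's related result for $W^*$-bundles (\cite{H}). But a lack of generators does not by itself make automorphisms hard to detect. Tian and Xu showed that \textit{every} separable $C^*$-algebra contains one element on which distinct automorphisms always differ (\cite{TX}). Our main result, Theorem \ref{T:simple}, shows that nothing of the kind holds up to approximate unitary equivalence, even if one is allowed to test all tuples of a given length.

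\begin{quote}
\textit{There is a simple unital AH algebra which has, for every finite $n$, an approximately $n$-locally inner automorphism acting nontrivially on $K_0$.}
\end{quote}

\noindent Matrix algebras over it separate each $n$ from $n+1$. We also obtain a $K$-theoretic strengthening of the theorem of \cite{ELN1}: for no $n$ is the $K_0$-group of this algebra generated by the classes coming from its $n$-generated subalgebras.

Both constructions exploit the fact that a short tuple cannot distinguish certain representations. Where two representations agree, a unitary commuting with the tuple may move in $U(2)$ rather than $\T \times \T$, and winding numbers can pass from one summand to the other.

\section{Subhomogeneous algebras} \label{S:sub}

The classes of $n$-locally inner automorphisms form a subgroup of $\Out(\AAA)$, and these subgroups decrease with $n$. We show that their intersections with an abelian subgroup are subject to no other constraint. The matrix size below is the smallest possible, since a locally inner automorphism of a commutative algebra is the identity.

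As in \cite[Theorem 2.5]{S1}, we use a recursion of length $\aleph_1$, so that every countable set appears at some stage. The required unitaries are adjoined as freely as $2 \times 2$ matrices allow, in the spirit of HNN extensions. The work lies in showing that no unwanted ones appear.

\begin{theorem} \label{T:sub}
Let $G \supseteq G_1 \supseteq G_2 \supseteq \dots \supseteq G_{\aleph_0}$ be abelian groups. There are a compact Hausdorff space $\Omega$, a unital $C^*$-subalgebra $\AAA \subseteq C(\Omega, \MM_2)$, and an injective homomorphism $g \mapsto [\theta_g]$ from $G$ to $\Out(\AAA)$, such that for $1 \leq n \leq \aleph_0$,
$$\theta_g \text{ is $n$-locally inner} \iff g \in G_n.$$
\end{theorem}

\begin{proof}
Put $G_0 = G$ and $G_{\aleph_1} = \{0\}$, and let $\Gamma$ be the group of all homomorphisms $G \to \T$. Let $X$ be the product of closed unit disks indexed by the ordinals $\iota < \aleph_1$. For a cardinal $1 \leq n \leq \aleph_1$, let $X_n \subseteq X$ be the set where all coordinates with $\iota \geq n$ vanish. We will use this fact:
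\begin{equation} \label{E:sep}
\text{fewer than $n$ functions in $C(X)$ cannot separate the points of $X_n$.}
\end{equation}
For a finite number $m < n$ of functions it follows from the Borsuk-Ulam theorem, as $X_n$ contains a sphere $S^{2m}$. For $\aleph_0$ functions and $n = \aleph_1$ it holds because $X$ is not metrizable.

\smallskip

\textit{The algebra.} For $\alpha \leq \aleph_1$ we recursively define a set $J_\alpha$, an element $g_j \in G$ for each $j \in J_\alpha$, and a closed set
$$\Omega_\alpha \subseteq X \times X \times U(2)^{J_\alpha}$$
which is invariant under the action
$$\gamma \cdot (y, y', (w_j)) = (y, y', (\gamma(g_j) w_j)), \qquad \gamma \in \Gamma.$$
Given these, $\DD_\alpha$ denotes the unital $C^*$-subalgebra of $C(\Omega_\alpha, \MM_2)$ generated by the functions
$$b_\iota(y,y',w) = \left(\begin{smallmatrix} y_\iota & 0 \\ 0 & y'_\iota \end{smallmatrix}\right) \quad (\iota < \aleph_1), \qquad z_j(y,y',w) = w_j \quad (j \in J_\alpha),$$
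and $\AAA_\alpha$ denotes the algebra of $\Gamma$-invariant functions in $\DD_\alpha$.

Start with $J_0 = \varnothing$ and $\Omega_0 = X \times X$. To obtain $J_{\alpha+1}$, add to $J_\alpha$ one index $j = (\alpha, \f, g)$ for each countable, possibly empty, set $\f \subseteq \AAA_\alpha$ and each $g \in G_{|\f|}$. For this index write $\f_j = \f$ and $g_j = g$. A point belongs to $\Omega_{\alpha+1}$ if its truncation $\omega$ belongs to $\Omega_\alpha$ and, for each new index $j$,
\begin{equation} \label{E:rule}
w_j \text{ commutes with } x(\omega) \text{ for all } x \in \f_j.
\end{equation}
This set is closed, and it is $\Gamma$-invariant because the functions in $\f_j$ are. At a limit ordinal take the union of the earlier index sets, and the set of points all of whose truncations belong to the earlier spaces.

The truncation maps are equivariant. They are surjective, since a point can always be prolonged by identity matrices. We may therefore regard the $\DD_\alpha$ as an increasing family. Omit the subscript when $\alpha = \aleph_1$. Each element of $\DD$ lies in the $C^*$-algebra generated by countably many of the generators, so every countable subset of $\AAA$ is contained in some $\AAA_\alpha$ with $\alpha < \aleph_1$.

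Say that $v \in \DD$ has \textit{degree} $g$ if $v(\gamma \cdot \omega) = \gamma(g) v(\omega)$ for all $\gamma$ and $\omega$. Degrees add under multiplication, $\AAA$ consists of the elements of degree $0$, and $z_j$ is a unitary of degree $g_j$ commuting with $\f_j$. Write $t_g$ for the unitary $z_{(0, \varnothing, g)}$, and let $\theta_g$ be the restriction of $\Ad(t_g)$ to $\AAA$. Since $t_g t_h t_{g+h}^* \in \AAA$, the map $g \mapsto [\theta_g]$ is a homomorphism into $\Out(\AAA)$.

Suppose that $g \in G_n$, where $n \leq \aleph_0$, and that $\f \subseteq \AAA$ has at most $n$ elements. Then $j = (\alpha, \f, g)$ is an index for some $\alpha$, and the unitary $t_g z_j^* \in \AAA$ implements $\theta_g$ on $\f$. So $\theta_g$ is $n$-locally inner.

\smallskip

\textit{The obstruction.} Let $1 \leq n \leq \aleph_1$, and suppose that a unitary $u \in \AAA$ implements $\theta_g$ on $\{b_\iota \mid \iota < n\}$. We show that $g \in G_n$. This will complete the proof, the case $n = \aleph_1$ giving injectivity. Set $v = u^* t_g$. It is a unitary of degree $g$ which commutes with $b_\iota$ for $\iota < n$.

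Any point at which all the $w_j$ are diagonal belongs to $\Omega$. Indeed, by induction on $\alpha$, its truncation lies in $\Omega_\alpha$ and all functions in $\DD_\alpha$ are diagonal there, so \eqref{E:rule} holds. Moreover, for each $a \in \DD$ there is $\hat{a} \in C(X \times \T^J)$ with
\begin{equation} \label{E:hat}
a\left(y, y', \left(\left(\begin{smallmatrix} \lambda_j & 0 \\ 0 & \lambda'_j \end{smallmatrix}\right)\right)_j\right) = \begin{pmatrix} \hat{a}(y,\lambda) & 0 \\ 0 & \hat{a}(y', \lambda') \end{pmatrix},
\end{equation}
as this is true of the generators and the elements for which it is true form a $C^*$-algebra.

The function $\hat{v}$ takes values in $\T$. It is uniformly close to a $\T$-valued function of finitely many coordinates, so
$$\hat{v}(y, \lambda) = e^{i h(y,\lambda)} \prod_j \lambda_j^{d_j}$$
for a continuous real function $h$ and integers $d_j$, only finitely many of which are nonzero. Because $v$ has degree $g$, for $\gamma \in \Gamma$ we have
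$$\exp i\big[h(y, (\gamma(g_j)\lambda_j)_j) - h(y,\lambda)\big] = \gamma\Big(g - \sum_j d_j g_j\Big).$$
By connectedness the expression in square brackets is constant. Its integral over $\T^J$ is zero, so the constant is zero. Since $\Gamma$ separates the points of $G$,
\begin{equation} \label{E:sum}
g = \sum_j d_j g_j.
\end{equation}

Now fix an index $j$ with $|\f_j| < n$; we claim that $d_j = 0$. By \eqref{E:sep} there are distinct $y, y' \in X_n$ such that $\hat{x}(y,1) = \hat{x}(y',1)$ for all $x \in \f_j$. For $w \in U(2)$, let $\omega_w$ be the point with first coordinates $y, y'$, with $w$ in position $j$, and with the identity matrix in all other positions. The functions in $\f_j$ depend only on coordinates introduced before $j$, so by \eqref{E:hat} they are scalar at the relevant truncation of $\omega_w$. Thus \eqref{E:rule} holds for $j$. It holds trivially for every other index, and so $\omega_w \in \Omega$.

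For some $\iota < n$ the matrix $b_\iota(\omega_w)$ is diagonal and not scalar. Hence $v(\omega_w)$ is diagonal for every $w$, and its upper left entry defines a continuous map $U(2) \to \T$. By \eqref{E:hat}, this map has winding number $d_j$ along the loop $\lambda \mapsto (\begin{smallmatrix} \lambda & 0 \\ 0 & 1 \end{smallmatrix})$ and is constant along the loop $\lambda \mapsto (\begin{smallmatrix} 1 & 0 \\ 0 & \lambda \end{smallmatrix})$. These loops are homotopic in $U(2)$, which proves the claim.

Only indices with $|\f_j| \geq n$ remain in \eqref{E:sum}, and for these $g_j \in G_{|\f_j|} \subseteq G_n$. So $g \in G_n$.
\end{proof}

Choosing a strictly decreasing chain with $\bigcap_{n < \aleph_0} G_n \neq G_{\aleph_0}$, we settle \cite[Problem 4.2]{S1}.

\begin{corollary} \label{T:strict}
There is a unital $C^*$-algebra, all of whose irreducible representations have dimension at most two, which has
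\begin{enumerate}
\item for each finite $n \geq 1$, an $n$-locally inner automorphism which is not $(n+1)$-locally inner;
\item an automorphism which is inner on every finite set but is not $\aleph_0$-locally inner.
\end{enumerate}
\end{corollary}

The effect of passing to matrices is governed by a familiar device for reducing the number of generators (see \cite{OZ, Na}). We will need it again in Section \ref{S:simple}.

\begin{lemma} \label{T:amp}
Let $\theta \in \Aut(\AAA)$, and let $n, k \geq 1$ be integers. The following hold, and they also hold with ``approximately" inserted throughout.
\begin{enumerate}
\item If $\theta$ is inner on any $2nk^2$ self-adjoint elements, then $\id \otimes \theta \in \Aut(\MM_k \otimes \AAA)$ is $n$-locally inner.
\item If $\id \otimes \theta$ is $n$-locally inner, then $\theta$ is inner on any $(2n-1)k^2+1$ self-adjoint elements.
\end{enumerate}
\end{lemma}

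\begin{proof}
For (1), implement $\theta$ on the real and imaginary parts of the entries.

For (2), we may assume that the given elements are contractions, and we store them in $2n$ self-adjoint matrices. The first matrix is diagonal, with entries $a_1 + 3, \dots, a_k + 3k$; it holds $k$ elements. Each of the others has room for $k^2$ elements, namely its diagonal entries and the real and imaginary parts of the entries above the diagonal. In the second matrix we give up $k-1$ of these places by taking each superdiagonal entry of the form $a + 2$, with $a$ one of the given elements. The total capacity is $(2n-1)k^2 + 1$.

The $C^*$-algebra generated by these matrices contains the diagonal matrix units, by functional calculus in the first matrix. It then contains the superdiagonal matrix units, since each $a + 2$ is positive and invertible. So it contains $\MM_k \otimes 1$, and $1 \otimes a$ for every stored element $a$. A unitary implementing $\id \otimes \theta$ on this algebra commutes with $\MM_k \otimes 1$, and therefore is $1 \otimes u$ for a unitary $u$ of the required kind. In the approximate case the unitaries asymptotically commute with $\MM_k \otimes 1$. Averaging over $U(k)$ and taking polar decompositions shows that their distance to the unitary group of $1 \otimes \AAA$ tends to zero.
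\end{proof}

\begin{remark}
If $\theta$ is locally inner but not 2-locally inner, Lemma \ref{T:amp}(2) shows that $\id \otimes \theta$ is not locally inner on $\MM_2 \otimes \AAA$. So the compatibility with diagonal sums which characterizes local innerness (\cite[Theorem 3.3]{S1}) can be lost when the sum is iterated.
\end{remark}

\section{Halving} \label{S:half}

An infinite-dimensional simple algebra has no characters, so we need another source of coinciding representations. In this section we exhibit bundles over which every short tuple of endomorphisms is, in a stable and approximate sense, the direct sum of two equal halves. Standard facts about characteristic classes can be found in \cite{MS}.

Let $L$ be the tautological bundle over the quaternionic projective space $\HP^N$, regarded as a complex bundle of rank two. A complex line in $\mathbb{H}^{N+1} = \C^{2N+2}$ lies in a unique quaternionic line, so the space of complex lines in the fibers of $L$ is $\CP^{2N+1}$. Over this space $L$ splits as $\ell \oplus \ell^\perp$, where $\ell$ is the tautological line bundle. We have $c_1(L) = 0$, because $H^2(\HP^N) = 0$. Therefore
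$$t = c_1(\ell^\perp) = -c_1(\ell), \qquad H^*(\CP^{2N+1}; \Q) = \Q[t]/(t^{2N+2}),$$
and the involution $\ell \mapsto \ell^\perp$ sends $t$ to $-t$.

For the rest of the section, fix positive integers $N_1, \dots, N_p$ and Hilbert spaces $V_1, \dots, V_p$ of finite dimensions $k_1, \dots, k_p \geq 1$. Put
$$Y = \prod_{j=1}^p \HP^{N_j}, \qquad E = \bigoplus_{j=1}^p V_j \otimes L_j, \qquad P = \prod_{j=1}^p \CP^{2N_j+1},$$
where $L_j$ is pulled back from the $j$th factor of $Y$. A point $f = (\ell_1, \dots, \ell_p)$ of $P$ lies over a point $y(f) \in Y$, and so does $s(f) = (\ell_1^\perp, \dots, \ell_p^\perp)$. With $H_f = \bigoplus_j V_j \otimes \ell_j$ we have an orthogonal decomposition
$$E_{y(f)} = H_f \oplus H_{s(f)}.$$
Finally, fix a positive integer $m$ such that
\begin{equation} \label{E:small}
m \sum_{j,l=1}^p \frac{k_j k_l}{1 + \max(N_j, N_l)} < 1.
\end{equation}

\begin{lemma} \label{T:euler}
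Let $x$ be an $m$-tuple of self-adjoint elements of $\End(E)$. The closed $s$-invariant set
$$Z = \{f \in P \mid H_f \text{ reduces every entry of } x(y(f))\}$$
is not the disjoint union of two closed sets which are interchanged by $s$.
\end{lemma}

In particular $Z$ is not empty. That much is the kind of Euler class argument which has been used for AH algebras since Villadsen's work (\cite{V}). The stronger statement comes from a cup product, as in cohomological proofs of the Borsuk-Ulam theorem.

\begin{proof}
We have $H^*(P; \Q) = \Q[t_1, \dots, t_p]/I$, where $I$ is generated by the powers $t_j^{2N_j+2}$, and $s^* t_j = -t_j$. Give $t_j$ the weight $1/(N_j+1)$. For a polynomial $F$, let $\mu(F)$ be the least total weight of a monomial occurring in $F$, with $\mu(0) = \infty$. Then
$$\mu(F+F') \geq \min(\mu(F), \mu(F')), \qquad \mu(FF') = \mu(F) + \mu(F'),$$
and $\mu(F) \geq 2$ for all $F \in I$.

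The off-diagonal corners of the entries of $x$ form a section of the bundle $\Hom(H, H^\perp)^{\oplus m}$ over $P$. Since the entries are self-adjoint, the zero set of this section is $Z$. The bundle is a direct sum of copies of the line bundles $\ell_j^* \otimes \ell_l^\perp$, so its Euler class is represented by the polynomial
$$e = \prod_{j,l=1}^p (t_j + t_l)^{m k_j k_l}.$$
The number $\mu(e)$ is the left-hand side of \eqref{E:small}. Thus $\mu(e) < 1$.

Suppose that $Z = Z_0 \sqcup Z_1$, with both sets closed and $s(Z_0) = Z_1$. The open sets $U_a = P \setminus Z_a$ cover $P$, and the Euler class vanishes on $U_0 \cap U_1 = P \setminus Z$. By the Mayer-Vietoris sequence, some class on $P$ restricts to $0$ on $U_0$ and to the Euler class on $U_1$. Represent it by a polynomial $F_0$, and put $F_1 = e - F_0$. The class of $F_a$ then vanishes on $U_a$ for $a = 0,1$, and for at least one value of $a$ we have $\mu(F_a) \leq \mu(e) < 1$.

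For this $a$, the class of $F_a(-t)$ vanishes on $s(U_a) = U_{1-a}$. Two classes which vanish on the two members of an open cover have product zero, so $F_a(t)F_a(-t) \in I$. This is impossible, since $\mu(F_a(t) F_a(-t)) = 2\mu(F_a) < 2$.
\end{proof}

For $m$-tuples $a, b$ of operators on finite-dimensional Hilbert spaces, write $a \sim_\eps b$ if $\|uau^* - b\| \leq \eps$ for some unitary $u$ between the spaces. Abbreviate $b \oplus b$ to $b^{(2)}$, and call $a$ \textit{$\eps$-even} if $a \sim_\eps b^{(2)}$ for some $b$. Direct sums of $\eps$-even tuples are $\eps$-even, and $a \oplus b$ is $\eps$-even whenever $a \sim_\eps b$. The next proof regroups a direct sum along a discretized path, a standard maneuver in classification theory (compare \cite{D}).

\begin{lemma} \label{T:even}
Suppose that $E$ is extended to a bundle over a connected compact Hausdorff space $X \supseteq Y$. Let $x$ be an $m$-tuple of self-adjoint endomorphisms of the extended bundle, let $o \in X$, and let $\eps > 0$. Then there are points $p_1, \dots, p_r \in X$, not necessarily distinct, such that
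$$x(o) \oplus x(p_1)^{(2)} \oplus \dots \oplus x(p_r)^{(2)}$$
is $\eps$-even.
\end{lemma}

\begin{proof}
Form $Z$ from the restriction of $x$ to $Y$. For $f \in Z$ let $h(f)$ be the restriction of $x(y(f))$ to $H_f$, so that $x(y(f)) = h(f) \oplus h(s(f))$. Call $f, f' \in Z$ adjacent if $h(f) \sim_\eps h(f')$ and $h(s(f)) \sim_\eps h(s(f'))$. Using local orthonormal frames, we see that each point is adjacent to all sufficiently close points. So the classes of the equivalence relation generated by adjacency are open in $Z$. They are therefore closed and finite in number, and $s$ permutes them. If $s$ fixed no class, then choosing one class from each orbit would contradict Lemma \ref{T:euler}. Hence there is a chain of successively adjacent points $f_0, f_1, \dots, f_d = s(f_0)$.

Put $y_l = y(f_l)$. Since $x(y_0) = h(f_0) \oplus h(f_d)$, there is a unitary equivalence
\begin{equation} \label{E:chain1}
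x(y_0) \oplus \bigoplus_{l=1}^{d-1} x(y_l)^{(2)} \cong \bigoplus_{l=1}^{d} \big(h(f_{l-1}) \oplus h(f_l)\big) \oplus \bigoplus_{l=1}^{d-1} h(s(f_l))^{(2)},
\end{equation}
and the right-hand side is $\eps$-even. As $X$ is connected, there are also points $o = o_0, o_1, \dots, o_{d'} = y_0$ with $x(o_{l-1}) \sim_\eps x(o_l)$. Then
\begin{equation} \label{E:chain2}
x(o) \oplus \bigoplus_{l=1}^{d'} x(o_l)^{(2)} \cong \bigoplus_{l=1}^{d'} \big(x(o_{l-1}) \oplus x(o_l)\big) \oplus x(y_0).
\end{equation}
By \eqref{E:chain1} and \eqref{E:chain2}, the points $o_1, \dots, o_{d'}, y_1, \dots, y_{d-1}$ have the required property.
\end{proof}

\section{Simple algebras} \label{S:simple}

We now come to the main theorem. The inductive limit is of Villadsen's type (\cite{V}), with point evaluations twisted by the bundles of Section \ref{S:half}. The automorphisms come from a line bundle of order two on the real projective plane. It is classical that such bundles give outer automorphisms of homogeneous algebras (\cite{KR, PR}); halving will make this one invisible to short tuples.

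\begin{theorem} \label{T:simple}
There is a simple separable unital AH algebra $\AAA$, with a unique tracial state, such that the following hold for every finite $n \geq 1$.
\begin{enumerate}
\item Some approximately $n$-locally inner automorphism of $\AAA$ acts nontrivially on $K_0(\AAA)$. In particular it is not approximately inner.
\item For some $k$, the algebra $\MM_k \otimes \AAA$ has an automorphism which is approximately $n$-locally inner but not approximately $(n+1)$-locally inner.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{The algebra.} We construct finite-dimensional Hilbert spaces $V_i$ and algebras $\AAA_i$ recursively, starting from $V_0 = \C$. Once $V_0, \dots, V_i$ are known, put
$$k_i = \dim V_i, \qquad N_i = 2^{i+2}(k_0 + \dots + k_i)^2.$$
Choose a base point in $\HP^{N_i}$, and identify the fiber of the tautological bundle $L_i$ at that point with $\C^2$. Regard $\RP^2$ as $S^2/\pm$, with base point $[(1,0,0)]$. For $0 \leq c \leq i$ define
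$$Y_{c,i} = \prod_{j=c}^i \HP^{N_j}, \qquad X_{c,i} = Y_{c,i} \vee \RP^2, \qquad E_{c,i} = \bigoplus_{j=c}^i V_j \otimes L_j.$$
Here $\vee$ means that the base points are identified, and $L_j$ is pulled back to $X_{c,i}$ along the map which collapses $\RP^2$ and then projects onto $\HP^{N_j}$. Thus over $\RP^2$ each $L_j$ is the product bundle with fiber $\C^2$. Let $X_i$ be the disjoint union of $X_{0,i}, \dots, X_{i,i}$, let $E_i$ be the bundle equal to $E_{c,i}$ on $X_{c,i}$, and set $\AAA_i = \End(E_i)$.

Fix metrics on the projective spaces, and give products and wedges the corresponding sum metrics. Choose a finite set $S_i \subset X_i$ which is $2^{-i}$-dense in each component, and continue the recursion with
$$V_{i+1} = \bigoplus_{y \in S_i} (E_i)_y.$$
This space carries the representation $\sigma_i(a) = \bigoplus_{y \in S_i} a(y)$ of $\AAA_i$.

For $c \leq i$ let $q: X_{c,i+1} \to X_{c,i}$ forget the last coordinate and be the identity on $\RP^2$. Then $E_{c,i+1} = q^*E_{c,i} \oplus (V_{i+1} \otimes L_{i+1})$. Define a unital embedding $\varphi_i: \AAA_i \to \AAA_{i+1}$ by
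\begin{equation} \label{E:conn}
\varphi_i(a) = q^*a \oplus (\sigma_i(a) \otimes 1).
\end{equation}
In this and similar formulas the first summand is absent on the new component $X_{i+1,i+1}$. Let $\AAA$ be the inductive limit, and write $\varphi_{i,j}: \AAA_i \to \AAA_j$ for the composite maps. Since the maps $q$ are surjective and contractive, we have the following.
\begin{itemize}
\item[($*$)] If $U \subseteq X_i$ is open and nonempty, then for all large $l$ the representation $\sigma_l \circ \varphi_{i,l}$ contains evaluation at some point of $U$ as a direct summand.
\end{itemize}

If $0 \neq a \in \AAA_i$, then by ($*$) and \eqref{E:conn} some $\varphi_{i,l+1}(a)$ is nonzero at every point, and so generates $\AAA_{l+1}$ as an ideal. Every nonzero closed ideal of $\AAA$ meets some $\AAA_i$, so $\AAA$ is simple.

For $a \in \AAA_i$ let $\delta(a)$ be the diameter of the set of normalized traces of the matrices $a(y)$, $y \in X_i$. Any two tracial states differ by at most $\delta(a)$ on $a$. The first summand in \eqref{E:conn} occupies at most one third of each fiber, so the normalized trace of every $\varphi_i(a)(y)$ is within $\delta(a)/3$ of that of $\sigma_i(a)$. Hence $\delta(\varphi_i(a)) \leq \frac23 \delta(a)$, and $\AAA$ has at most one tracial state. Like every unital AH algebra, it has at least one.

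\smallskip

\textit{The automorphisms.} Fix $c \geq 0$. We construct $\theta \in \Aut(\AAA)$ which acts nontrivially on $K_0$ and is approximately $2^c$-locally inner. As $c$ is arbitrary, this will prove (1). From now on $i \geq c$, and $\Pi$ denotes the copy of $\RP^2$ in $X_{c,i}$. Over $\Pi$ the bundle $E_i$ is the product bundle with fiber $(V_c \oplus \dots \oplus V_i) \otimes \C^2$.

For $0 \leq \rho < 1$ and $y = (y_1, y_2, y_3) \in S^2$, put
$$\alpha = y_1 + \sqrt{-1}\, y_2, \qquad \beta = \operatorname{sign}(y_3) \max(|y_3| - \rho, 0).$$
These never vanish together, so
$$\eta_\rho(y) = \frac{1}{\sqrt{|\alpha|^2 + \beta^2}} \begin{pmatrix} \alpha & \beta \\ -\beta & \bar{\alpha} \end{pmatrix}$$
defines a continuous map $\eta_\rho: S^2 \to U(2)$. It is odd, it equals $1$ at $(1,0,0)$, and it is diagonal wherever $|y_3| \leq \rho$. As $\rho \to 1$, the sets $U_\rho = \{[y] \in \Pi \mid |y_3| > \rho\}$ shrink to the point $o = [(0,0,1)]$.

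Let $\tau_i \in \Aut(\AAA_i)$ be conjugation by $1 \otimes \eta_0$ over $\Pi$, and the identity elsewhere. This is well defined because conjugation ignores signs and $\eta_0(1,0,0) = 1$. Since $1 \otimes \eta_0$ commutes with $\sigma_i(a) \otimes 1$,
\begin{equation} \label{E:tau}
\tau_{i+1}(\varphi_i(a)) = q^*\tau_i(a) \oplus (\sigma_i(a) \otimes 1).
\end{equation}
We correct the $\tau_i$ to a compatible sequence $\theta_i = \Ad(u_i) \circ \tau_i$, beginning with $u_c = 1$. Suppose $u_i$ has been chosen. Then $\theta_i$ acts on each fiber by an automorphism of a matrix algebra, so there is a unitary $g$ on $V_{i+1}$ with $\sigma_i \circ \theta_i = \Ad(g) \circ \sigma_i$. Put $u_{i+1} = q^*u_i \oplus (g \otimes 1)$. By \eqref{E:tau}, $\theta_{i+1} \circ \varphi_i = \varphi_i \circ \theta_i$. The $\theta_i$ therefore define an automorphism $\theta$ of $\AAA$.

\smallskip

\textit{The action on $K_0$.} The range of a projection $p \in \MM_d \otimes \AAA_i$ is a subbundle of $E_i^{\oplus d}$. Let $\nu(p) \in H^2(\Pi; \Z)$ be the first Chern class of its restriction to $\Pi$. This is additive and respects equivalence of projections. It is unchanged by $\varphi_i$, which over $\Pi$ only adds a trivial bundle. So $\nu$ defines a homomorphism on $K_0(\AAA)$.

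For large $d$, the bundle $E_{c,c}^{\oplus d}$ has a line subbundle over $Y_{c,c}$. Extend the corresponding projection by a constant over $\Pi$, and by zero over the other components of $X_c$, to get $p \in \MM_d \otimes \AAA_c$. Then $\nu(p) = 0$. Over $\Pi$, the range of $(\id \otimes \theta_c)(p)$ is spanned by $\xi(y) = (1 \otimes \eta_0(y))\xi_0$ for a fixed unit vector $\xi_0$, and $\xi$ is an odd function on $S^2$. If this line bundle were trivial, it would also be spanned by an even unit vector function $\zeta$. Then $\langle \xi, \zeta \rangle$ would be an odd continuous map $S^2 \to \T$, contrary to the Borsuk-Ulam theorem. Line bundles are classified by their first Chern classes, so $\nu(\theta_*[p]) \neq 0$. Thus $\theta_*[p] \neq [p]$.

\smallskip

\textit{Approximate local innerness.} Let $m = 2^{c+1}$, let $x$ be an $m$-tuple of self-adjoint elements of $\AAA$, and let $\eps > 0$. By density we may assume that $x$ lies in some $\AAA_i$. The restriction of $E_{c,i}$ to $Y_{c,i}$ satisfies \eqref{E:small}, because
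$$\sum_{j,l=c}^i \frac{k_j k_l}{1 + \max(N_j, N_l)} \leq \sum_{j=c}^i \frac{(k_0 + \dots + k_j)^2}{1 + N_j} < \sum_{j=c}^\infty 2^{-j-2} = \frac1m.$$
Apply Lemma \ref{T:even} on $X_{c,i}$, at the point $o \in \Pi$, to obtain $p_1, \dots, p_r$.

For $j > i$ and $y \in \Pi$, formula \eqref{E:conn} gives
$$\varphi_{i,j}(x)(y) = x(y) \oplus w^{(2)}, \qquad w = \bigoplus_{l=i}^{j-1} \sigma_l(\varphi_{i,l}(x)),$$
where $w$ does not depend on $y$. Use ($*$) for small neighborhoods of $o, p_1, \dots, p_r$, at $r+1$ different values of $l$. If $j$ is large enough, we find that
$$w \sim_\eps x(o) \oplus x(p_1) \oplus \dots \oplus x(p_r) \oplus w'$$
for some tuple $w'$. Fix such a $j$. Double this relation and set one copy of $x(o)$ aside. What remains on the right is $\eps$-even, so
$$w^{(2)} \sim_{2\eps} x(o) \oplus b^{(2)}$$
for some tuple $b$. Consequently there are a Hilbert space $K$ and a unitary $R$ from the fiber of $E_j$ over $\Pi$ onto $K \otimes \C^2$, independent of $y \in \Pi$, such that
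\begin{equation} \label{E:model}
\|R\, \varphi_{i,j}(x)(y) R^* - D(y)\| \leq 2\eps, \qquad D(y) = \begin{pmatrix} x(y) \oplus b & 0 \\ 0 & x(o) \oplus b \end{pmatrix}.
\end{equation}

Choose $\rho$ so that $\|x(y) - x(o)\| \leq \eps$ on $U_\rho$. Off $U_\rho$ the unitary $1_K \otimes \eta_\rho$ is diagonal and commutes with $D(y)$. On $U_\rho$ the tuple $D(y)$ is within $\eps$ of $(x(o) \oplus b) \otimes 1$, with which $1_K \otimes \eta_\rho$ also commutes. So conjugation by $1_K \otimes \eta_\rho$ moves $D$ by at most $2\eps$. By \eqref{E:model}, conjugation by
$$\eta' = R^*(1_K \otimes \eta_\rho)R$$
moves $\varphi_{i,j}(x)$ by at most $6\eps$ over $\Pi$.

Both $1 \otimes \eta_0$ and $\eta'$ are odd and equal $1$ at $(1,0,0)$. Hence $v = (1 \otimes \eta_0)\eta'^*$ descends to $\Pi$ and equals $1$ at the base point. Extended by $1$ over the rest of $X_j$, it is a unitary in $\AAA_j$, and
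$$\|v \varphi_{i,j}(x) v^* - \tau_j(\varphi_{i,j}(x))\| \leq 6\eps.$$
In $\AAA$ this says that $\|\Ad(u_j v)(x) - \theta(x)\| \leq 6\eps$. The proof of (1) is complete.

\smallskip

\textit{Separating $n$ from $n+1$.} By (1) there is $\theta \in \Aut(\AAA)$ which is approximately $n(4n+1)^2$-locally inner but not approximately inner. So there is a largest integer $t$ such that $\theta$ is approximately inner on any $t$ self-adjoint elements, and $t \geq 2n(4n+1)^2$. Let $k$ be the largest integer with $2nk^2 \leq t$. Then $k \geq 4n+1$, whence $k^2 \geq 4nk + 2n$ and
$$t + 1 \leq 2n(k+1)^2 \leq (2n+1)k^2.$$
By Lemma \ref{T:amp}, $\id \otimes \theta \in \Aut(\MM_k \otimes \AAA)$ is approximately $n$-locally inner but not approximately $(n+1)$-locally inner.
\end{proof}

\begin{remark}
In \cite[Remark 2.3]{S1} Sherman asked whether it can take more than one element to witness that an automorphism of a $\text{II}_1$ factor is not approximately inner. He showed that a positive solution to the generator problem rules this out. Theorem \ref{T:simple} says that for simple monotracial $C^*$-algebras, with the operator norm, the least size of a witness can be any positive integer greater than one.
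\end{remark}

\begin{corollary} \label{T:gen}
Let $\AAA$ be as in Theorem \ref{T:simple}. For each finite $n$, the images of the groups $K_0(\mathfrak{B})$, where $\mathfrak{B}$ ranges over all $C^*$-subalgebras of $\AAA$ with $n$ generators, together generate a proper subgroup of $K_0(\AAA)$. In particular, no $*$-homomorphism from a finitely generated $C^*$-algebra to $\AAA$ is surjective on $K_0$.
\end{corollary}

\begin{proof}
Take $\theta$ as in Theorem \ref{T:simple}(1). It is approximately inner on each such $\mathfrak{B}$, so $\theta_*$ fixes the image of $K_0(\mathfrak{B})$ pointwise. The fixed points of $\theta_*$ form a proper subgroup.
\end{proof}

Approximate statements become exact in a sequence algebra, as they do in the ultrapowers studied in \cite{S2}. This returns us to the original notion.

\begin{corollary} \label{T:exact}
There is a unital $C^*$-algebra which has, for every finite $n$, an $n$-locally inner automorphism acting nontrivially on $K_0$. In particular, a locally inner automorphism need not be approximately inner.
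\end{corollary}

\begin{proof}
Take $\AAA$ and $\theta$ as in Theorem \ref{T:simple}(1), and let $\theta$ act coordinatewise on $\AAA_\infty = \ell^\infty(\AAA)/c_0(\AAA)$. An $n$-tuple in $\AAA_\infty$ is represented by a sequence of $n$-tuples $x_k$ in $\AAA$. Choose unitaries with $\|u_k x_k u_k^* - \theta(x_k)\| < 1/k$; then $(u_k)$ implements the automorphism on the given tuple exactly.

If two projections over $\AAA$ are equivalent over $\AAA_\infty$, a late coordinate of a lift of the partial isometry can be perturbed to an equivalence over $\AAA$. So the equivariant map $K_0(\AAA) \to K_0(\AAA_\infty)$ is injective, and the action on $K_0(\AAA_\infty)$ is nontrivial.
\end{proof}

\section{Problems and comments} \label{S:prob}

The hierarchy of Definition \ref{T:def} is strict at every level, but three natural questions lie beyond our methods.

\subsection{Simplicity and exact implementation}

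The algebras in Theorem \ref{T:sub} and Corollary \ref{T:exact} are neither separable nor simple, while Theorem \ref{T:simple} provides only approximate implementation. We have not been able to combine simplicity with exactness of the implementing unitaries.

\begin{problem}
Is every locally inner automorphism of a simple unital $C^*$-algebra $\aleph_0$-locally inner?
\end{problem}

The $K$-theoretic obstruction in Theorem \ref{T:simple} has order two, and the proof depends on this. We do not know whether an approximately locally inner automorphism of a simple unital algebra can act nontrivially on $K_0 \otimes \Q$.

\subsection{Nonabelian groups}

For each $n$, the $n$-locally inner classes form a normal subgroup of $\Out(\AAA)$. The proof of Theorem \ref{T:sub} recovers a group element from winding numbers, so it sees only abelian groups.

\begin{problem}
Does the analogue of Theorem \ref{T:sub} hold for every group with a decreasing chain of normal subgroups, if $\AAA$ may be any unital $C^*$-algebra?
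\end{problem}

\subsection{The Calkin algebra}

Sherman also pointed out that it is unknown whether all automorphisms of the Calkin algebra are locally inner (\cite[Section 4.1]{S1}). Farah has recently proved that each of them is inner on every separable nuclear subalgebra (\cite[Corollary C]{F}), and he records the corresponding question of Higson about extensions of arbitrary separable algebras. The present paper does not settle these questions. Our obstructions rest on a shortage of generators, which is not the difficulty in the Calkin algebra.

\end{document}
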